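\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pr}{{\mathfrak p}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Is there a minor theorem for singularities?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a {\it singularity} we mean a convergent power series
$f\in\C\{x_1,\dots,x_n\}$ that vanishes at the origin and has an isolated
critical point there. This note gives a positive answer to the following.

\begin{ques}\label{main.ques}
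Let $f_1,f_2,\dots$ be an infinite sequence of singularities in $n$
variables. Are there $i<j$ such that the Milnor fiber of $f_i$ embeds in
the Milnor fiber of $f_j$, with a distinguished basis of vanishing cycles
of $f_i$ becoming part of one for $f_j$?
\end{ques}

The question is suggested by the way singularities are classified.
Every singularity in 3 variables that is not of type $A$, $D$ or $E$
deforms to a member of one of the three families $P_8$, $X_9$, $J_{10}$;
see \cite[Vol.I, Sec.15]{agv}. Thus whatever is found in these three Milnor
fibers is found in the Milnor fiber of every nonsimple singularity.
In this way one sees that only the simple singularities have definite
Milnor lattices, and Keating \cite{kea} showed that all the other
Milnor fibers contain exact Lagrangian tori.
Question \ref{main.ques} asks whether every property of this kind is
governed by a finite list.

The embeddings that we construct come from deformations of the function.
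These need not be small, but nothing is allowed to happen at the boundary.

\begin{defn}\label{tube.defn}
Let $B\subset\C^n$ be the closed unit ball and $S$ its boundary.
For a holomorphic function $\Phi$ and $y\neq0$, let $d^T\Phi(y)$ be the
restriction of $d\Phi(y)$ to the complex hyperplane $y^{\perp}$.
It is nonzero iff the level set of $\Phi$ is smooth at $y$ and transversal
to the sphere of radius $|y|$.

A {\it tube} is a pair $(\Phi,\delta)$, where $\Phi$ is holomorphic near $B$
and $\delta>0$, such that
\begin{enumerate}
\item $d^T\Phi(y)\neq0$ if $y\in S$ and $|\Phi(y)|\leq\delta$, and
\item $d\Phi(y)\neq0$ if $y\in B$ and $|\Phi(y)|=\delta$.
\end{enumerate}
Its {\it fiber} is $B\cap\Phi^{-1}(\delta)$. Its {\it critical points} are
those of $\Phi$ in $B\cap(|\Phi|\leq\delta)$. They form a compact analytic
set, so they are finite in number. A {\it path} of tubes is a family
$(\Phi_t,\delta_t)$, continuous in $t\in[0,1]$, with the $\Phi_t$
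holomorphic on a fixed neighborhood of $B$.
\end{defn}

\begin{defn}\label{minor.defn}
Write $f\cong g$ if $f$ and $g$ differ by a change of coordinates and a
nonzero constant factor. A critical point $y$ of $\Phi$ has {\it type} $f$
if $\Phi(y+x)-\Phi(y)\cong f$.

A {\it Milnor tube} of $g$ is a tube $(\Phi,\delta)$ such that
$\Phi(0)=0$, the origin is its only critical point and has type $g$, and
$d^T\Phi\neq0$ on $(\Phi=0)\cap B\setminus\{0\}$.
By \cite{mil}, $\bigl(g(ry),\delta\bigr)$ is a Milnor tube for
$0<\delta\ll r\ll1$, and the fiber of any Milnor tube of $g$ is
diffeomorphic to the Milnor fiber $M(g)$.

Write $g\rightsquigarrow f$ if some path of tubes leads from a Milnor tube
of $g$ to a tube that has a critical point of type $f$. We say that $f$ is a
{\it minor} of $g$ if there is a chain
$g\rightsquigarrow\cdots\rightsquigarrow f$.
\end{defn}

The name refers to the theorem of Robertson and Seymour \cite{rs} that
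in every infinite sequence of finite graphs some member is a minor of a
later one. The analogy was introduced, for surfaces in 3-space,
by Baader and Dehornoy \cite{bd}. They use graph minor theory to treat
the fiber surfaces of divides, which include the Milnor fibers of plane
curves \cite{aca}; see also \cite{bdl}. This is the closest earlier work
that I know. I have not seen (\ref{main.ques}) treated in print for
$n\geq3$, where no comparable combinatorial description of all
singularities is available.

The proof here uses no graph theory. It has three ingredients.
The first is the generic limit of a sequence of power series, due to
de~Fernex and Musta\c{t}\u{a} \cite{dfm} and to Koll\'ar \cite{kol}.
Combining it with a statement about Taylor polynomials to get a chain
condition is the strategy used for log canonical thresholds in
\cite{kol, dfem}. The second is the method of Iomdin and L\^e
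\cite{iom, mas} of adding a form of high degree to a function with
nonisolated critical points. We add it with a very large coefficient.
The third is the gradient inequality of {\L}ojasiewicz \cite{loj}. It is
all that we need to know about the limit.

\section{Main results}

\begin{thm}[Minor theorem]\label{wqo.thm}
For every infinite sequence $f_1,f_2,\dots$ of singularities in $n$
variables there are $i<j$ such that $f_i$ is a minor of $f_j$.
\end{thm}

By (\ref{fiber.prop}), this answers (\ref{main.ques}).

A class $\cC$ of singularities is {\it minor closed} if it contains the
minors of its members.

\begin{cor}\label{excl.cor}
Let $\cC$ be a minor closed class of singularities in $n$ variables.
There are finitely many singularities $f_1,\dots,f_r$ such that
$g\in\cC$ iff no $f_i$ is a minor of $g$.
\end{cor}

Indeed, otherwise we could choose $f_1,f_2,\ldots\notin\cC$ such that none of
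them has an earlier one as a minor.

The degree of the Taylor polynomial needed to determine a singularity is
unbounded. Nonetheless, membership in a minor closed class can be read off
from a fixed number of Taylor coefficients. Let $\m=(x_1,\dots,x_n)$, let
$j^mf$ be the Taylor polynomial of $f$ of degree $m$, and let $P_m$ be the
space of polynomials of degree $\leq m$ that lie in $\m^2$.

\begin{thm}\label{jet.thm}
Let $\cC$ be a minor closed class of singularities in $n$ variables.
Then there are an $m$ and a Zariski open subset $W\subset P_m$ such that,
for every singularity $f$,
$$
f\in\cC\quad\Leftrightarrow\quad j^mf\in W.
$$
\end{thm}

One can also let the number of variables vary. We say that $f$ is a
{\it stable minor} of $g$ if it is obtained from $g$ by repeatedly passing
to a minor and adding or removing the square of a new variable.

\begin{thm}\label{stable.thm}
For every infinite sequence $f_1,f_2,\dots$ of singularities, in any numbers
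of variables, there are $i<j$ such that $f_i$ is a stable minor of $f_j$.
In particular, every Coxeter--Dynkin diagram of $f_i$ is a full subdiagram
of a Coxeter--Dynkin diagram of $f_j$.
\end{thm}

Here the diagrams are those of distinguished bases.

\begin{say}[Examples]\label{examples.say}
By (\ref{fiber.prop}), the following conditions define minor closed classes.
Thus each of them is described by finitely many excluded minors, and also
by the nonvanishing of one of finitely many polynomials in the Taylor
coefficients.
\begin{enumerate}
\item The Milnor lattice does not contain a given lattice.
\item No Coxeter--Dynkin diagram contains a given weighted graph as a full
subdiagram.
\item The Milnor fiber contains no exact Lagrangian submanifold
diffeomorphic to a given closed manifold.
\item For $n=3$, the geometric genus $p_g$ is at most a given number.
(By \cite{dur}, $2p_g$ is the largest dimension of a positive semidefinite
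subspace for the intersection form.)
\end{enumerate}
In (1--3) one may also forbid any infinite collection of lattices, graphs or
manifolds at once.
\end{say}

\begin{say}[Known special cases]
Besides plane curves, two cases of (\ref{main.ques}) are easy.
If the multiplicities of the $f_i$ are unbounded, then some later $f_j$
deforms to $f_1$; see (\ref{small.say}.2). If every $f_i$ is a sum of powers
$x_1^{a_1}+\cdots+x_n^{a_n}$, then by Dickson's lemma there are $i<j$ such
that no exponent of $f_i$ exceeds the corresponding exponent of $f_j$, and
$f_j$ deforms to $f_i$.

The main case is when the multiplicities are bounded and the Milnor numbers
are not. Then the sequence approaches a power series whose critical locus
can have any dimension and be arbitrarily complicated.
\end{say}

\begin{rem}
The proofs are not effective. Also, the deformations in (\ref{minor.defn})
are more general than the arbitrarily small ones in the usual definition of
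adjacency, and the proof uses this. No claim is made about the adjacency
order itself, or about invariants, such as modality, whose semicontinuity
is known only for small deformations.
\end{rem}

\section{Basic properties}

\begin{say}[Small deformations]\label{small.say}
The conditions (\ref{tube.defn}.1--2) are preserved by $C^1$-small changes
of $\Phi$. Applying this to a Milnor tube of $g$, we get the following.
\begin{enumerate}
\item If $h\in P_m$ is small enough, then $g+h$ is a singularity and
$g\rightsquigarrow g+h$.
\end{enumerate}
Every singularity $f$ is finitely determined. That is, there is a $D(f)$
such that $f+h\cong f$ for every $h\in\m^{D(f)}$
\cite[Vol.I, Sec.6]{agv}. So we may always replace $f$ by a Taylor
polynomial of large degree. Taking $h=f(\epsilon x)$ in (1), we obtain:
\begin{enumerate}\setcounter{enumi}{1}
\item If $g\in\m^{D(f)}$ is a singularity, then $g\rightsquigarrow f$.
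\end{enumerate}
\end{say}

The next result is standard for small deformations, and the usual proof
works for paths of tubes. See \cite[Vol.II, Secs.2--3]{agv} or
\cite[Chap.5]{ebe} for vanishing cycles and \cite[Sec.2]{kea} for the
symplectic structure of Milnor fibers.

\begin{prop}\label{fiber.prop}
Let $f$ be a minor of $g$.
\begin{enumerate}
\item There is an embedding $M(f)\subset M(g)$ that takes every distinguished
basis of $f$ to an initial segment of a distinguished basis of $g$.
Thus the Milnor lattice of $f$ is a primitive sublattice of that of $g$.
\item A closed manifold that has an exact Lagrangian embedding into $M(f)$
has one into $M(g)$.
\end{enumerate}
\end{prop}

Proof. It is enough to consider one path $(\Phi_t,\delta_t)$ as in
(\ref{minor.defn}). We may assume that $\delta_t=1$ and that the path is
piecewise linear. Ehresmann's theorem identifies the fibers of the tubes
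along it, and along any nearby path.

Let $y$ be a critical point of $\Phi_1$ of type $f$. Add to $\Phi_1$ a small
multiple of a polynomial that agrees to high order with $0$ at $y$ and with
$1$ at the other critical points of the tube. The types of these points do
not change. No new ones appear, since the sum of the Milnor numbers is
constant. So we may assume that $y$ is the only critical point on its level.
Take a small ball $B'$ around $y$, a much smaller disc $\Delta'$ around
$\Phi_1(y)$, and a simple arc $\alpha$ in the unit disc from
$\partial\Delta'$ to $1$ that avoids the critical values.
Transport along $\alpha$ embeds $M(f)$ in the fiber of $(\Phi_1,1)$, hence
in $M(g)$.

Approximate the $\Phi_t$ by polynomials of some large degree $e$. Outside a
proper algebraic subset, a polynomial of degree $\leq e$ has only
nondegenerate critical points, with distinct critical values. This subset
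has real codimension $\geq2$, so a small perturbation of the path avoids it.
The new $\Phi_0$ is a morsification of $g$. The new $\Phi_1$ restricts to a
morsification of $f$ on $B'$, whose critical values are exactly those that
lie in $\Delta'$.

Take a distinguished system of paths in $\Delta'$ and prolong it along
parallel copies of $\alpha$. The result is an initial segment of a
distinguished system in the unit disc. As $t$ goes from $1$ to $0$, the
critical values move inside the open unit disc without collisions, and an
isotopy of the disc carries the system along. At $t=0$ it gives a
distinguished basis of $g$. This proves (1).

With the restriction of the standard Liouville form of $\C^n$, the smooth
levels $B\cap\Phi_t^{-1}(c)$, $|c|\leq1$, are Liouville domains. Moving $c$
and $t$ gives Liouville homotopies, which preserve the completions up to
exact symplectomorphism \cite[11.8]{ce}. The Liouville flow moves any closed
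exact Lagrangian from the completion into the domain. Finally, the standard
Liouville forms centered at $y$ and at $0$ differ by an exact form. This
gives (2). \qed

\section{Generic limits of power series}

We use the construction of \cite{dfm} and \cite[Sec.4]{kol} in the following
form.

\begin{say}[Generic power series]\label{generic.say}
Let $A$ be the polynomial ring over $\C$ in variables $a_I$, one for each
monomial $x^I$ of degree $\geq2$. It is the union of the coordinate rings
$A_m$ of the spaces $P_m$. We evaluate elements of $A$ on a power series by
substituting its coefficients.

A prime ideal $\pr\subset A$ defines irreducible varieties
$$
Z_m=Z_m(\pr):=V(\pr\cap A_m)\subset P_m,
$$
and the truncation maps $Z_{m+1}\to Z_m$ are dominant. Let $K$ be an algebraic
closure of the quotient field of $A/\pr$. The {\it generic power series}
of $\pr$ is
$$
F:=\textstyle{\sum}_I\, a_Ix^I\in K[[x_1,\dots,x_n]].
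$$
Thus $j^mF$ is a generic point of $Z_m$ for every $m$.
\end{say}

\begin{say}[Limits of sequences]\label{limit.say}
Let $f_1,f_2,\dots$ be singularities in $n$ variables. Fix a nonprincipal
ultrafilter on the set of indices, and let ``almost all'' refer to it.
The elements of $A$ that vanish on almost all $f_i$ form a prime ideal
$\pr$. For every dense Zariski open subset $V\subset Z_m(\pr)$,
$$
j^mf_i\in V\qtq{for almost all $i$.}
\eqno{(\ref{limit.say}.1)}
$$
Indeed, $Z_m$ is defined by finitely many elements of $\pr$, and $V$ contains
$Z_m\cap(q\neq0)$ for some $q\in A_m\setminus\pr$.
\end{say}

Let $J(f)$ be the ideal generated by the partial derivatives of $f$.

\begin{defn}\label{grad.defn}
A power series $f$ satisfies the {\it $(k,m)$-gradient condition} if
$$
f^k\in J(f)^{k+1}+\m^m.
$$
This depends only on $j^mf$. If $f$ is convergent, it implies that there is
a $C$ such that, near the origin,
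$$
|f(x)|^k\leq C\bigl(|df(x)|^{k+1}+|x|^m\bigr).
\eqno{(\ref{grad.defn}.1)}
$$
\end{defn}

The point of the next lemma is that $k$ does not depend on $m$.

\begin{lem}\label{grad.lem}
For every prime ideal $\pr\subset A$ there is a $k\geq1$ such that, for every
$m$, the $(k,m)$-gradient condition holds on a dense Zariski open subset
of $Z_m(\pr)$.
\end{lem}

Proof. By (\ref{loj.prop}), the generic power series satisfies
$F^k\in J(F)^{k+1}$ for some $k\geq1$. The $(k,m)$-gradient condition asks
for a solution of a finite system of linear equations with coefficients in
$A_m$. This system has a solution over $K$, hence over the function field of
$Z_m$, hence at every point of a dense open subset of $Z_m$. \qed

\section{Taylor polynomials and minors}

The main step says that a singularity that is close to a generic power
series is a minor of every singularity that is much closer.

\begin{thm}\label{key.thm}
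For every prime ideal $\pr\subset A$ there are an $m_0$ and a dense Zariski
open subset $U\subset Z_{m_0}(\pr)$ with the following property.

For every singularity $f$ with $j^{m_0}f\in U$, there are an $m$ and a dense
Zariski open subset $V\subset Z_m(\pr)$ such that $f$ is a minor of every
singularity $g$ with $j^mg\in V$.
\end{thm}

This is proved in (\ref{key.proof}). Let us first see what has to be done.

\begin{say}[Outline]
Assume for simplicity that $F$ is a polynomial over $\C$, that $f=F+h$ where
$h$ vanishes to high order, and that $g$ agrees with $F$ to much higher
order. Then $g$ deforms to $F+th$ for small $t$. This says little about $f$,
since $t=1$ can be a special member of the family.

Instead, take a general form $G$ of degree $D\geq D(f)$ and consider
$$
F+th+r^{s-D}G\qtq{on the ball of radius $r$,}
$$
where $r$ is small and $s<D$ is less than the order of $h$. Near the boundary
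the last term has size $r^s$ and dominates $th$, so we can let $t$ go from
$0$ to $1$. At the origin the last term does not change the type of $f$.

We need an $s$ for which this works, and it has to be chosen before $f$ and
$D$. The gradient condition provides it: any $s>k+1$ will do. For an isolated
critical point, the corresponding bound for topological determinacy is
in \cite{tei}.
\end{say}

\section{Rescaled limits}

\begin{say}\label{rescale.say}
Set $Q:=\C^n\times\C\times\PP^n$. Write its points as $(y,w,[\eta_0:\eta])$,
where $\eta$ is a linear form on $\C^n$. For a function $\Phi$ and a point
$y$ set
$$
\gamma(\Phi,y):=\bigl(y,\Phi(y),[1:d\Phi(y)]\bigr)\in Q.
$$
Let $p$ be a polynomial and $s=a/b$ a positive rational number in lowest
terms. For $\tau\in\C^*$ set
$$
p^{\tau}(y):=\tau^{-a}p(\tau^by).
$$
For real $r=\tau^b$ with $\tau>0$ this is $r^{-s}p(ry)$.
Let $X(p,s)\subset\C\times Q$ be the closure of the set of all
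$\bigl(\tau,\gamma(p^{\tau},y)\bigr)$. (The Zariski and the Euclidean
closures agree.) It is irreducible of dimension $n+1$, so its fiber
$\Gamma(p,s)\subset Q$ over $\tau=0$ has pure dimension $n$. Finally set
$$
\Lambda(p,s):=\bigl\{(y,\xi): (y,0,[1:\xi])\in\Gamma(p,s)\bigr\}
\subset T^*\C^n.
$$
\end{say}

The {\it conormal variety} of an irreducible subvariety $Y\subset\C^n$ is
the closure of the conormal bundle of its smooth locus. It is irreducible of
dimension $n$. If $Y$ is a cone, it is invariant under
$(y,\xi)\mapsto(\lambda y,\lambda'\xi)$ for all $\lambda,\lambda'\in\C^*$.

\begin{prop}\label{conormal.prop}
Assume that $p$ satisfies the $(k,m)$-gradient condition and that
$k+1<s<m/k$. Then
\begin{enumerate}
\item $\eta_0w=0$ and $\eta(y)=0$ on $\Gamma(p,s)$, and
\item $\Lambda(p,s)$ is a finite union of conormal varieties of cones.
\end{enumerate}
\end{prop}

Proof. Set $r=|\tau|^b$. For bounded $y$ and small $\tau$, the inequality
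(\ref{grad.defn}.1) becomes
$$
|p^{\tau}(y)|^k\leq
C\bigl(r^{s-k-1}|dp^{\tau}(y)|^{k+1}+r^{m-ks}|y|^m\bigr).
$$
Both exponents of $r$ are positive. So if $\tau\to0$ while $y$ and
$dp^{\tau}(y)$ stay bounded, then $p^{\tau}(y)\to0$. That is, $\eta_0w=0$ on
$\Gamma=\Gamma(p,s)$. In particular, $\Lambda=\Lambda(p,s)$ is identified
with the open subset $(\eta_0\neq0)$ of $\Gamma$, and has pure dimension $n$.

Next we use the usual specialization argument for conormal varieties;
cf.\ \cite{sab}. On each standard affine chart of $\PP^n$ consider the 1-form
$$
\omega=\eta_0\,dw-\textstyle{\sum}_i\,\eta_i\,dy_i.
$$
It vanishes on the fibers of $X=X(p,s)$ over $\tau\neq0$, so
$\omega\wedge d\tau=0$ on the smooth locus of the normalization of $X$.
Let $\Gamma'$ be an irreducible component of $\Gamma$ and $E$ a divisor on
the normalization that maps onto it. At a general point of $E$ there is a
local coordinate $z$ such that $E=(z=0)$ and $\tau=z^e$. Then
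$\omega\wedge dz=0$, hence $\omega|_E=0$. Thus $\omega$ vanishes on the
smooth locus of $\Gamma'$.

The variety $X$ is invariant under the $\C^*$-action
$$
\bigl(\tau,y,w,[\eta_0:\eta]\bigr)\mapsto
\bigl(\lambda^{-1}\tau,\lambda^by,\lambda^aw,[\eta_0:\lambda^{a-b}\eta]\bigr),
$$
and so is $\Gamma'$. Evaluating $\omega$ on the vector field of this action
gives $a\eta_0w-b\eta(y)=0$ on $\Gamma'$. This completes the proof of (1).

Let $\Lambda'$ be an irreducible component of $\Lambda$ and $Y$ the closure
of its image in $\C^n$. The $\C^*$-action shows that $Y$ is a cone. Since
$w=0$ on $\Lambda'$, the form $\sum\xi_i\,dy_i$ vanishes on it. At a general
point $(y,\xi)\in\Lambda'$ the projection to $Y$ is a submersion, hence $\xi$
vanishes on $T_yY$. So $\Lambda'$ is contained in the conormal variety of
$Y$. Both have dimension $n$, thus they are equal. \qed

\medskip

For the rest of this section $\Lambda\subset T^*\C^n$ is a finite union of
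conormal varieties of cones. Let $H_D$ be the space of forms of degree
$D\geq2$. We say that $G\in H_D$ is {\it transversal} to $\Lambda$ if
$\bigl(y,dG(y)\bigr)\notin\Lambda$ for every $y\neq0$.

\begin{lem}\label{bertini.lem}
A general $G\in H_D$ is transversal to $\Lambda$.
\end{lem}

Proof. Let $I$ be the set of triples $(G,y,\xi)$ such that $y\neq0$,
$(y,\xi)\in\Lambda$ and $dG(y)=\xi$. For $y\neq0$ the linear map
$G\mapsto dG(y)$ is surjective, so $\dim I\leq\dim H_D$. The fibers of
$I\to H_D$ are unions of curves
$\{(\lambda y,\lambda^{D-1}\xi):\lambda\in\C^*\}$. Thus this map is not
dominant. \qed

\begin{defn}\label{approach.defn}
Let $\Phi_{\nu}$ be holomorphic near $B$ and $y_{\nu}\in B$. The sequence
$(\Phi_{\nu},y_{\nu})$ {\it approaches} $\Lambda$ if every limit point
$(y,w,[\eta_0:\eta])\in Q$ of the $\gamma(\Phi_{\nu},y_{\nu})$ satisfies the
following.
\begin{enumerate}
\item $\eta(y)=0$.
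\item If $\eta_0\neq0$, then $w=0$ and $(y,\eta/\eta_0)\in\Lambda$.
\end{enumerate}
This is not affected if we multiply the $\Phi_{\nu}$ by constants that have
a finite nonzero limit, or add to them functions that tend to $0$ in
$C^1(B)$. Under the assumptions of (\ref{conormal.prop}), every sequence
$(p^{\tau_{\nu}},y_{\nu})$ with $\tau_{\nu}\to0$ approaches $\Lambda(p,s)$.
\end{defn}

The next lemma is used to check the two conditions in (\ref{tube.defn}).

\begin{lem}\label{test.lem}
Assume that $(\Phi_{\nu},y_{\nu})$ approaches $\Lambda$, and that
$G_{\nu}\in H_D$ converge to a form $G$ that is transversal to $\Lambda$. Set
$\Psi_{\nu}:=\Phi_{\nu}+G_{\nu}$. Then neither of the following can happen.
\begin{enumerate}
\item $y_{\nu}\in S$ and $d^T\Psi_{\nu}(y_{\nu})=0$ for every $\nu$, and
$\Psi_{\nu}(y_{\nu})\to0$.
\item $d\Psi_{\nu}(y_{\nu})=0$ and $|\Psi_{\nu}(y_{\nu})|=\delta$ for every
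$\nu$, where $\delta>0$ is fixed.
\end{enumerate}
\end{lem}

Proof. We pass to subsequences freely, and assume that $y_{\nu}\to y$.

In case (1), $d\Psi_{\nu}(y_{\nu})=c_{\nu}\langle\ ,y_{\nu}\rangle$ for some
$c_{\nu}\in\C$, where $\langle\ ,\ \rangle$ is the Hermitian product. Also
$\Phi_{\nu}(y_{\nu})\to-G(y)$. If $c_{\nu}\to\infty$, we get the limit point
$\bigl(y,-G(y),[0:\langle\ ,y\rangle]\bigr)$. Since $\langle y,y\rangle=1$,
this contradicts (\ref{approach.defn}.1). Otherwise we may assume that
$c_{\nu}\to c$, and we get the limit point
$$
\bigl(y,-G(y),[1:\xi]\bigr)\qtq{where}\xi=c\langle\ ,y\rangle-dG(y).
$$
By (\ref{approach.defn}.2), $G(y)=0$. By Euler's formula,
$0=\xi(y)=c-D\cdot G(y)=c$. Thus $\bigl(y,-dG(y)\bigr)\in\Lambda$, which
contradicts transversality.

In case (2) the $\Phi_{\nu}(y_{\nu})$ are bounded, so we may assume that
$\gamma(\Phi_{\nu},y_{\nu})$ converges to $\bigl(y,w,[1:-dG(y)]\bigr)$.
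By (\ref{approach.defn}.2) and transversality, $w=0$ and $y=0$. Hence
$\Psi_{\nu}(y_{\nu})\to w+G(y)=0$, a contradiction. \qed

\medskip

We also need to let $p$ vary. Note that $D$ plays no role in the next lemma.

\begin{lem}\label{family.lem}
Let $s$ be an integer with $k+1<s<m/k$. Let $U\subset P_m$ be an irreducible,
locally closed subvariety on which the $(k,m)$-gradient condition holds.
After replacing $U$ by a dense Zariski open subset, we have the following.
\begin{enumerate}
\item If $p_{\nu}\to p$ in $U$, $\tau_{\nu}\to0$ and $y_{\nu}\in B$, then
$(p_{\nu}^{\tau_{\nu}},y_{\nu})$ approaches $\Lambda(p,s)$.
\item The union of the $\{p\}\times\Lambda(p,s)$ is Zariski closed in
$U\times T^*\C^n$.
\end{enumerate}
\end{lem}

Proof. Let ${\mathcal X}\subset U\times\C\times Q$ be the closure of the set
of all $\bigl(p,\tau,\gamma(p^{\tau},y)\bigr)$. This set is the graph of a
morphism on $U\times\C^*\times\C^n$, so taking the closure adds points only
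over $\tau=0$. The variety ${\mathcal X}$ is irreducible of dimension
$\dim U+n+1$, and ${\mathcal X}\cap(\tau=0)$ has dimension $\dim U+n$.
Shrink $U$ so that all fibers of ${\mathcal X}\cap(\tau=0)\to U$ have
dimension $\leq n$.

Every irreducible component of a fiber ${\mathcal X}_p$ has dimension
$\geq n+1$, so it is not contained in $(\tau=0)$. Therefore
${\mathcal X}_p=X(p,s)$ for every $p\in U$. This gives (2). It also shows
that the limit points in (1) lie in $\Gamma(p,s)$, and we conclude
by (\ref{conormal.prop}). \qed

\section{Proofs}

\begin{say}[Proof of (\ref{key.thm})]\label{key.proof}
Take $k$ as in (\ref{grad.lem}) and set
$$
s:=k+2\qtq{and}m_0:=ks+1.
$$
Note that $m_0>s$. Let $U\subset Z_{m_0}$ be a dense open subset on which the
$(k,m_0)$-gradient condition and (\ref{family.lem}.1--2) hold.

Let $f$ be a singularity with $j^{m_0}f\in U$. Choose an integer
$D>\max\{s,D(f)\}$ and set $m:=kD+1$. Let $V\subset Z_m$ be a dense open
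subset that maps into $U$ and on which the $(k,m)$-gradient condition holds.
Let $g$ be a singularity with $j^mg\in V$. We may assume that $f$ and $g$ are
polynomials.

For every rational $\sigma\in[s,D]$ we have $k+1<\sigma<m/k$, so
(\ref{conormal.prop}) applies to $\Lambda(g,\sigma)$. There are only
countably many such $\sigma$. Thus, by (\ref{bertini.lem}), there is a
$G_0\in H_D$ that is transversal to all the $\Lambda(g,\sigma)$ and to
$\Lambda(j^{m_0}g,s)$. By (\ref{small.say}.1) we can fix $0<\epsilon<1$
such that
$$
g\rightsquigarrow g+\epsilon G_0.
$$
We prove that $g+\epsilon G_0\rightsquigarrow f$. The path has two parts.

\medskip
{\it Step 1: changing the scale.} For real numbers $r,u$ with $0<r<1$ and
$\epsilon r^D\leq u\leq r^s$, set
$$
\Psi_{r,u}(y):=u^{-1}g(ry)+G_0(y).
\eqno{(\ref{key.proof}.1)}
$$
We claim that, for every small enough $\delta$, there is an $r(\delta)>0$
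such that all the $(\Psi_{r,u},\delta)$ with $r<r(\delta)$ are tubes.

Consider the semialgebraic set of all $(r,u,y,v)$, with $r,u$ as above, such
that
$$
y\in S,\quad d^T\Psi_{r,u}(y)=0\qtq{and}v=\Psi_{r,u}(y).
$$
Assume that its closure contains a point with $r=u=v=0$. By the curve
selection lemma \cite[2.5.5]{bcr}, this point is the end of a semialgebraic
arc in the set. The coordinates along the arc have Puiseux expansions, so
there is a rational $\sigma\in[s,D]$ such that $u/r^{\sigma}$ has a finite
nonzero limit. Take a sequence on the arc that tends to the end point. By
(\ref{approach.defn}), the pairs
$\bigl(r_{\nu}^{-\sigma}g(r_{\nu}y),y_{\nu}\bigr)$ approach
$\Lambda(g,\sigma)$, and hence so do the pairs
$\bigl(u_{\nu}^{-1}g(r_{\nu}y),y_{\nu}\bigr)$. This contradicts
(\ref{test.lem}.1). Thus (\ref{tube.defn}.1) holds whenever $r$ and $\delta$
are small.

Now fix such a $\delta$, and apply the same argument to the semialgebraic set
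defined by
$$
y\in B,\quad d\Psi_{r,u}(y)=0\qtq{and}|\Psi_{r,u}(y)|=\delta.
$$
By (\ref{test.lem}.2), its closure has no point with $r=0$. This gives
(\ref{tube.defn}.2) for small $r$ and proves the claim.

\medskip
{\it Step 2: changing the function.} Let $\Omega\subset U\times H_D$ be the
set of pairs $(p,G)$ such that $G$ is transversal to $\Lambda(p,s)$.
Its complement is constructible by (\ref{family.lem}.2). The complement is
also closed in the Euclidean topology since, by homogeneity, it is enough to
test transversality on the compact set $S$. So $\Omega$ is Zariski open in
the irreducible variety $U\times H_D$, hence path connected. By
(\ref{bertini.lem}), it maps onto $U$. Therefore there is a path $(p_t,G_t)$
in $\Omega$ that starts at $(j^{m_0}g,G_0)$ and has $p_1=j^{m_0}f$. Set
$$
h_t:=(1-t)\bigl(g-j^{m_0}g\bigr)+t\bigl(f-j^{m_0}f\bigr)
$$
and
$$
\Theta_{r,t}(y):=r^{-s}p_t(ry)+r^{-s}h_t(ry)+G_t(y).
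\eqno{(\ref{key.proof}.2)}
$$
Since $h_t\in\m^{m_0+1}$ and $m_0>s$, the middle term tends to $0$ in
$C^1(B)$ as $r\to0$, uniformly in $t$. Hence, by (\ref{family.lem}.1), if
$r_{\nu}\to0$, $t_{\nu}\to t$ and $y_{\nu}\in B$, then the sequence
$\bigl(\Theta_{r_{\nu},t_{\nu}}-G_{t_{\nu}},y_{\nu}\bigr)$ approaches
$\Lambda(p_t,s)$.

By (\ref{test.lem}.1) and the compactness of $[0,1]$, the pairs
$(\Theta_{r,t},\delta)$ satisfy (\ref{tube.defn}.1) for all $t$ whenever
$r$ and $\delta$ are small. By (\ref{test.lem}.2), for fixed $\delta$ they
satisfy (\ref{tube.defn}.2) for all $t$ if $r$ is small.

\medskip
{\it Step 3: the two ends.} Fix a $\delta$ that is small enough for both
steps, and then a small $r$. We have
$$
\Psi_{r,\epsilon r^D}(y)=\bigl(\epsilon r^D\bigr)^{-1}(g+\epsilon G_0)(ry).
$$
For small $r$, this function has no critical point in $B\setminus\{0\}$ and
its zero set is transversal to all spheres of radius $\leq1$. So
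$(\Psi_{r,\epsilon r^D},\delta)$ is a Milnor tube of $g+\epsilon G_0$.
Increasing $u$ gives a path of tubes from it to
$\Psi_{r,r^s}=\Theta_{r,0}$. Increasing $t$ continues the path to
$$
\Theta_{r,1}(y)=r^{-s}\bigl(f+r^{s-D}G_1\bigr)(ry).
$$
Since $D>D(f)$, the origin is a critical point of type $f$ of the last tube.
Thus $g\rightsquigarrow g+\epsilon G_0\rightsquigarrow f$. \qed
\end{say}

\begin{say}[Proof of (\ref{wqo.thm})]
Let $\pr$ be the prime ideal constructed in (\ref{limit.say}), and take $m_0$
and $U$ as in (\ref{key.thm}). By (\ref{limit.say}.1), there is an $i$ such
that $j^{m_0}f_i\in U$. Take the corresponding $m$ and $V$. Using
(\ref{limit.say}.1) again, we find an index $l>i$ such that $j^mf_l\in V$.
Then $f_i$ is a minor of $f_l$. \qed
\end{say}

\begin{say}[Proof of (\ref{jet.thm})]
Let $\pr\subset A$ be a prime ideal, and take $m_0$ and $U$ as in
(\ref{key.thm}). There are two possibilities. Either every singularity $f$
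with $j^{m_0}f\in U$ is in $\cC$, or some such $f$ is not. In the second
case take the corresponding $m$ and $V$. Since $\cC$ is minor closed, no
singularity $g$ with $j^mg\in V$ is in $\cC$.

In both cases $\pr$ lies in a constructible subset of $\spec A$, defined by
finitely many equations and inequations, whose singularities are either all
in $\cC$ or all outside $\cC$. The constructible topology of $\spec A$ is
compact \cite{hoc}, so finitely many of these subsets cover $\spec A$. They
are pulled back from a single $P_m$. Hence membership in $\cC$ depends only
on $j^mf$.

Every $p\in P_m$ is the Taylor polynomial of a singularity, for instance of
$p+\sum x_i^{m+1}$. So $W:=\{j^mf:f\in\cC\}$ is the union of some of our
finitely many subsets, and it is constructible. It is open in the Euclidean
topology by (\ref{small.say}.1). Thus it is Zariski open. \qed
\end{say}

\begin{say}[Proof of (\ref{stable.thm})]
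If infinitely many of the Hessians of the $f_i$ have corank $\leq n$ for some
$n\geq1$, then by the splitting lemma we may assume that these $f_i$ have
exactly $n$ variables, and (\ref{wqo.thm}) applies.

Otherwise, after removing squares, the sequence contains elements of $\m^3$
with arbitrarily many variables. Let $f_1$ have $n$ variables. If $f_j$ has
large enough corank, then repeated use of (\ref{raise.lem}) gives a stable
minor of $f_j$ that has $n$ variables and lies in $\m^{D(f_1)}$. By
(\ref{small.say}.2), $f_1$ is a stable minor of $f_j$.

Adding a square does not change the Coxeter--Dynkin diagrams
\cite[Vol.II, Sec.2.8]{agv}, so the last claim follows from
(\ref{fiber.prop}.1). \qed
\end{say}

\begin{lem}\label{raise.lem}
Fix $n$ and $d\geq3$. Every singularity $g\in\m^d$ in sufficiently many
variables has a stable minor in $n$ variables that lies in $\m^{d+1}$.
\end{lem}

Proof. The degree $d$ part of $g$ vanishes on a linear subspace of dimension
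$n$. Indeed, we can choose the basis vectors one at a time, and each has to
satisfy a bounded number of homogeneous equations of positive degree. Take
coordinates $(x,z)$ such that this subspace is $(z=0)$. For small
$\epsilon\neq0$, the function $g_{\epsilon}=g+\epsilon\sum z_i^2$ is a minor
of $g$. Let $z(x)$ be the solution of $\partial g_{\epsilon}/\partial z=0$.
By the splitting lemma, $g_{\epsilon}$ is obtained from
$g':=g_{\epsilon}\bigl(x,z(x)\bigr)$ by adding squares. The components of
$z(x)$ are in $\m^{d-1}$, so $g'\equiv g(x,0)$ modulo $\m^{2d-2}$.
Since $g(x,0)\in\m^{d+1}$ and $2d-2\geq d+1$, we get that
$g'\in\m^{d+1}$. \qed

\section{Technical comments on the gradient inequality}

For convergent power series, the following is a well known algebraic form of
the gradient inequality of \cite{loj}. The generic power series in
(\ref{generic.say}) is only formal, and its critical point is usually not
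isolated, so we give a proof in the generality that we need.

\begin{prop}\label{loj.prop}
Let $K$ be an algebraically closed field of characteristic $0$ and
$F\in K[[x_1,\dots,x_n]]$ a power series without constant term. Then
$F^k\in J(F)^{k+1}$ for some $k\geq1$.
\end{prop}

Proof. We may assume that $F\neq0$. Set $R=K[[x_1,\dots,x_n]]$ and $J=J(F)$.
By \cite{hir, tem}, there is a proper birational morphism $Y\to\spec R$ such
that $Y$ is regular and the zero set of $F$ on $Y$ is a normal crossing
divisor.

A closed point of $Y$ lies over the closed point of $\spec R$. Its completed
local ring is a power series ring $R'=K[[z_1,\dots,z_n]]$, and we can choose
the coordinates such that $F=\prod z_i^{e_i}$. The map $R\to R'$ is local, so
the chain rule applies and gives $\partial F/\partial z_i\in JR'$. Thus
$F/z_i\in JR'$ whenever $e_i>0$. With $e=\sum e_i$ we get that
$$
F\in JR'\qtq{and}
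F^{e-1}=\textstyle{\prod}_i\,(F/z_i)^{e_i}\in J^eR'.
$$
By faithful flatness, these inclusions hold in a Zariski neighborhood of the
point. Finitely many such neighborhoods cover $Y$. Hence
$F^l\in J^{l+1}{\mathcal O}_Y$ for some $l\geq1$.

Since $Y\to\spec R$ is proper and birational, $F^l$ is integral over
$J^{l+1}$. An equation of integral dependence of degree $c+1$ implies that
$$
F^{l(b+c)}\in J^{(l+1)b}\qtq{for every $b\geq1$.}
$$
For $b=lc+1$ we have $(l+1)b=l(b+c)+1$, so we can take $k=l(b+c)$. \qed

\end{document}
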